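\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{claim}{Claim}

\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\subs}{\subseteq}

\title{Powers of paths in tournaments by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dragani\'c et al.\ showed that the $k$-th power of a directed path of length $n/(2^{4k+6}k)$ can be found in any tournament on $n$ vertices. We give a simpler proof, in which their Ramsey and K\H{o}v\'ari--S\'os--Tur\'an steps are replaced by one short induction that uses only averaging. With other parameters, the same proof improves the bound to $n/2^{2k+o(k)}$.
\end{abstract}

\section{Introduction}

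A basic question about tournaments is which directed graphs they are forced to contain. The first answer goes back to R\'edei \cite{Red}, who found a directed Hamilton path in each of them. Another classical answer, due to Stearns \cite{Ste}, is that any $2^{k-1}$ vertices include $k$ that form a \emph{transitive set}, that is, a set which can be listed so that all of its edges point forward.

Powers of paths interpolate between these two structures. We say that distinct vertices $v_0,\dots,v_\ell$ form the \emph{$k$-th power of a directed path of length $\ell$} if $v_iv_j$ is an edge whenever $0<j-i\le k$. Yuster \cite{Y21} asked how large an $\ell$ can be guaranteed in a tournament on $n$ vertices, and Gir\~ao \cite{G20} obtained $n^{1-o(1)}$ for fixed $k$. Linear bounds were then found by Kor\'andi and Scott \cite{KS} and by Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS}. These were superseded by the bound $n/(2^{4k+6}k)$ of Dragani\'c, Dross, Fox, Gir\~ao, Havet, Kor\'andi, Lochet, Munh\'a Correia, Scott and Sudakov \cite{DDF}. Their theorem has since been extended to vertex partitions \cite{GKS} and to more general digraphs \cite{BMSW}, with weaker constants. The purpose of this note is to give a simpler proof of it, in the following slightly stronger form.

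\begin{thm}\label{thm:main}
Let $k\ge1$ and $n\ge2$. In any tournament on $n$ vertices, there is a $k$-th power of a directed path of length at least $n/2^{4k+6}$.
\end{thm}

As in \cite{DMS,DDF}, we move through the intervals of a \emph{median ordering}, an ordering of the vertices with as many forward edges as possible, and add $k$ vertices to the path in each step. What changes is the step itself. In \cite{DDF}, one first extracts a transitive set of size $2k+1$, then selects $k$ of its vertices by a K\H{o}v\'ari--S\'os--Tur\'an count and Jensen's inequality, and finally locates many of their common outneighbours in one of $2k+1$ intervals. This many intervals are used to bring the edge density close to $1/2$. We instead pick the $k$ vertices one at a time, preserving a single inequality. This needs no preliminary transitive set, no counting of subsets and no convexity. It is also efficient enough to work at density $1/4$, so the next two intervals suffice.

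It is noted in \cite{DDF} that the method used there can be pushed to $n/2^{ck+o(k)}$ with $c\approx3.9$, and a construction in the same paper shows that no $c<1$ is possible. If we too work at density close to $1/2$, we get $c=2$.\footnote{The result of \cite{DDF} is quoted with $c=2$ in \cite[Theorem 1.1]{GKS}, but the explicit bounds stated in both papers have $c=4$.}

\begin{thm}\label{thm:exp}
Let $k,n\ge2$. In any tournament on $n$ vertices, there is a $k$-th power of a directed path of length at least $n/(2^{2k+7}k^3)$.
\end{thm}

In the opposite direction, if one accepts a larger exponent, then median orderings are not needed at all. The next statement is weaker than Theorem~\ref{thm:main}, and we include it only for its proof, which imitates the usual insertion proof of R\'edei's theorem.

\begin{prop}\label{prop:insert}
Let $k,n\ge1$. In any tournament on $n$ vertices, there is a $k$-th power of a directed path with at least $n/2^{10k}$ vertices.
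\end{prop}

Section~\ref{sec:lower} contains the whole proof of Theorem~\ref{thm:main} and relies on no outside result. Theorem~\ref{thm:exp} and Proposition~\ref{prop:insert} follow in Sections~\ref{sec:exp} and~\ref{sec:insert}.

\section{Lower bound}\label{sec:lower}

For disjoint vertex sets $A$ and $B$, let $e(A,B)$ be the number of edges directed from $A$ to $B$, and write $A\Rightarrow B$ if all edges between them have this direction.

Our lemma is proved by running the halving argument for transitive sets \cite{Ste} while keeping track of the excess $e(A,B)-p|A||B|$. The idea of averaging such an excess over neighbourhoods appears in the work of Gupta, Ndiaye, Norin and Wei \cite{GNNW} on Ramsey numbers. A lemma of the same kind as ours, with weaker bounds, was proved by dependent random choice in \cite[Lemma 2.4]{GKS}.

\begin{lem}\label{lem:key}
Let $k\ge1$ be an integer and let $p,h>0$. If disjoint vertex sets $A,B$ in a tournament satisfy
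\begin{equation}\label{eq:excess}
e(A,B)>p|A||B|+(2^{k-1}-1)|B|+h|A|,
\end{equation}
then some transitive $k$-subset of $A$ has more than $p^{k-1}h$ common outneighbours in $B$.
\end{lem}

\begin{proof}
We use induction on $k$. By \eqref{eq:excess}, $A$ is nonempty and one of its vertices has more than $h$ outneighbours in $B$. This settles the case $k=1$.

For $k\ge2$, give each $v\in B$ the weight $e(A,\{v\})-p|A|-(2^{k-1}-1)$, so that \eqref{eq:excess} says that the total weight exceeds $h|A|$. We may delete from $B$ all vertices of negative weight. Each remaining vertex is an outneighbour of at least a $p$-fraction of $A$. So, by averaging, there is an $a\in A$ whose outneighbourhood $B'$ in $B$ has weight more than $ph|A|$. Subtracting the $|B'|$ edges from $a$ to $B'$, we get
\[
e(A\setminus\{a\},B')>p|A||B'|+(2^{k-1}-2)|B'|+ph|A|.
\]
Split $A\setminus\{a\}$ into the inneighbours and the outneighbours of $a$. At least one of these two parts, say $A'$, must then satisfy
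\[
e(A',B')>p|A'||B'|+(2^{k-2}-1)|B'|+ph|A'|.
\]
By induction, with $ph$ in place of $h$, some transitive $(k-1)$-subset of $A'$ has more than $p^{k-1}h$ common outneighbours in $B'$. Adding $a$ as its first or last vertex keeps it transitive and loses none of these outneighbours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=2^{k+3}$ and $t=2^{4k+4}$. Take a median ordering, and let $I_1,\dots,I_r$ be consecutive intervals of $t$ vertices in it, where $r=\floor{n/t}$.

\begin{claim}
If $i+2\le r$, then every $m$-set $A\subs I_i$ has a transitive $k$-subset with at least $m$ common outneighbours in one of $I_{i+1}$ and $I_{i+2}$.
\end{claim}

\begin{proof}
As in \cite[Lemma 2.7]{GKS}, each $v\in I_i$ has at least $t/2$ outneighbours in $I_{i+1}\cup I_{i+2}$. If not, placing $v$ just after $I_{i+2}$ would give a net gain of more than $t$ forward edges between $v$ and these two intervals, while losing fewer than $t$ within $I_i$. Hence some $B\in\{I_{i+1},I_{i+2}\}$ satisfies
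\[
e(A,B)\ge\frac{mt}{4}=\frac18|A||B|+2^{k-1}|B|+2^{4k}|A|.
\]
Now apply Lemma~\ref{lem:key} with $p=1/8$ and $h=2^{4k}$, for which $p^{k-1}h=m$.
\end{proof}

Let $q=\floor{n/(3t)}$. It is enough to find a $k$-th power of a path of length $kq+1$, because $kq+1>n/(3t)>n/2^{4k+6}$. If $q=0$, any edge will do. Otherwise $2q+1\le r$, so starting from any $m$-set $A_0\subs I_1$, we can use the Claim $q$ times in a row. This gives $m$-sets $A_0,\dots,A_q$ in distinct intervals, and transitive $k$-sets $X_j\subs A_j$ with $X_j\Rightarrow A_{j+1}$ for $0\le j<q$. Let $X_q$ consist of any two vertices of $A_q$, and list $X_0,\dots,X_q$ in turn, each in its transitive order. Two vertices at most $k$ places apart lie in the same set or in consecutive sets, so these $kq+2$ vertices form the $k$-th power of a directed path.
\end{proof}

\section{A smaller exponent}\label{sec:exp}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
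We repeat the argument above, looking $s=3k$ intervals ahead instead of two, with
\[
m=3k2^k,\qquad t=27k^24^k,\qquad p=\frac12-\frac1{2k},\qquad h=\frac{t}{6k}.
\]
If $i+s\le r$, then each $v\in I_i$ has at least $(s-1)t/2$ outneighbours in $I_{i+1}\cup\dots\cup I_{i+s}$, or else placing $v$ just after $I_{i+s}$ would improve the ordering as before. So for every $m$-set $A\subs I_i$, one of these $s$ intervals, say $B$, satisfies
\[
e(A,B)\ge\left(\frac12-\frac1{6k}\right)mt=p|A||B|+2^{k-1}|B|+h|A|.
\]
Since $(1-1/k)^{k-1}>1/3$, we have $p^{k-1}h>2^{1-k}h/3=m$. Thus Lemma~\ref{lem:key} gives a transitive $k$-subset of $A$ with at least $m$ common outneighbours in $B$. This step can be made $q=\floor{n/((s+1)t)}$ times, and the resulting path has length
\[
kq+1>\frac{n}{(3k+1)t}\ge\frac{n}{108k^34^k}>\frac{n}{2^{2k+7}k^3}.\qedhere
\]
\end{proof}

\section{Paths by insertion}\label{sec:insert}

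\begin{proof}[Proof of Proposition~\ref{prop:insert}]
We may assume that $n>2^{10k}$. A \emph{chain} is a sequence $S_1\Rightarrow S_2\Rightarrow\cdots$ of disjoint transitive sets, each of size $k$ or $2k$. The vertices of a chain form the $k$-th power of a directed path. Choose a chain with as many sets of size $2k$ as possible, call these sets $L_1,\dots,L_r$ in order, and let $N$ be the number of vertices in the whole chain. Stearns's bound gives $r\ge1$, and so $N\ge r+1$.

For a vertex $v$ outside the chain, let $i$ be the largest index such that $v$ has at least $k$ inneighbours in $L_i$, with $i=0$ if there is none. Then $X\Rightarrow\{v\}\Rightarrow Y$ for some $k$-sets $X\subs L_i$ and $Y\subs L_{i+1}$, where $X$ is omitted if $i=0$ and $Y$ is omitted if $i=r$. Label $v$ with $(i,X,Y)$. There are at most $(r+1)2^{4k}$ possible labels.

Suppose that $2^{6k-1}$ vertices share a label $(i,X,Y)$. They contain a transitive set of size $6k$, which we cut into $2k$-sets $Z_1\Rightarrow Z_2\Rightarrow Z_3$. Replace the part of the chain from $L_i$ to $L_{i+1}$ inclusive (from the start if $i=0$, and to the end if $i=r$) by $X,Z_1,Z_2,Z_3,Y$. The result is a chain that has lost at most two sets of size $2k$ and gained three, a contradiction. Therefore $n-N<(r+1)2^{10k-1}\le2^{10k-1}N$, and so $N>n/2^{10k}$.
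\end{proof}

\end{document}
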